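\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newenvironment{num}{\medskip
\refstepcounter{subsection}\noindent {\bf (\thesubsection)}}{\par}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tg}{\tilde{\gamma}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}

\begin{document}
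\title{Nash Problem for Curves of Arbitrary Genus.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Nash problem for curve germs which may deform with arbitrary genus. On every normal threefold, the rigid curves single out exactly the exceptional divisors of a minimal model. We classify the rigid families on all normal surfaces, and in any higher dimension when a minimal model is a local complete intersection.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In \cite{Nash}, J. Nash proposed to recover the divisors that no resolution of a variety $X$ can avoid from the families of arcs through its singular locus. For complex surfaces this works exactly: the irreducible families correspond to the exceptional curves of the minimal resolution. Pe Pereira \cite{Pe} proved it for quotient singularities, and Fern\'andez de Bobadilla and Pe Pereira \cite{FP} in general.

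The statement fails in dimension at least $4$ \cite{IK} and in dimension $3$ \cite{dF}, \cite{JK}. In these dimensions the natural substitute for the minimal resolution is a minimal model over $X$, whose exceptional divisors are called \emph{terminal}. De Fernex and Docampo \cite{dFD} proved that each terminal divisor gives an irreducible family of arcs. The converse is false: a terminal singularity carries families of arcs and has no terminal divisors.

These results concern deformations of parametrizations, called \emph{wedges}. In \cite{Pe} wedges are studied inside the larger space of all deformations of the image curve, where they are the $\delta$-constant ones. Here we pose Nash's question in that larger space. Curves may have several branches, may acquire genus when they deform, and may leave the singular locus.

Let $E_1,\dots,E_r$ be exceptional divisors of a resolution $\tX\to X$, with repetitions allowed. A \emph{generic curve of type} $E_1+\dots+E_r$ is the image in $X$ of $r$ very general arcs, one transverse to each $E_i$. The type is \emph{rigid} if every deformation of this curve in $X$ comes from moving these arcs in $\tX$. Precise definitions are in Section \ref{sec:pre}. Rigidity is the analogue of Lejeune-Jalabert's wedge lifting property \cite{LJ}, which characterizes the irreducible families of arcs by a theorem of Reguera \cite{Re}. Our main result is that, with this notion, there is an exact Nash correspondence in dimension three.

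\begin{theo}\label{theo:three}
Let $X$ be a normal complex quasi-projective threefold. An exceptional divisor $E$ over $X$ is terminal if and only if the type $mE$ is rigid for every $m\geq 1$.
\end{theo}

One implication holds in all higher dimensions, and it often gives the complete list of rigid types.

\begin{theo}\label{theo:high}
Let $X$ be a normal complex quasi-projective variety of dimension $n\geq 3$.
\begin{enumerate}
\item Every sum of terminal divisors is a rigid type.
\item If some minimal model over $X$ is a local complete intersection, there are no other rigid types. This applies to every threefold with canonical Gorenstein singularities.
\end{enumerate}
\end{theo}

Part (1) extends the wedge lifting theorem of \cite{dFD} from discs to curves of any genus and with any number of branches. This extension is false for surfaces, where the answer is a finite set read from the resolution graph.

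\begin{theo}\label{theo:two}
Let $(X,O)$ be a normal complex surface singularity. Let $E_v$ be the exceptional curves and $K$ the canonical class of its minimal resolution. The rigid types are the sums $\sum m_vE_v$, with $m_v\geq 0$, such that
\begin{equation}\label{eq:polytope}
\sum_v m_vy_v\leq \frac{K\cdot Y-Y^2}{2}\qquad\text{for every effective cycle } Y=\sum_v y_vE_v.
\end{equation}
\end{theo}

Theorem \ref{theo:three} is special to dimension three: it fails for surfaces by Theorem \ref{theo:two}, and for fourfolds by paragraph \ref{sec:four}. It makes no claim about the image of the classical Nash map. For threefolds whose minimal model is not Gorenstein, we show that the non-terminal part of a rigid type belongs to a finite set, but we do not list that set.

All the rigidity statements come from one inequality. A deformation of a curve has two invariants: a compact $1$-cycle $Y$ which splits off in the resolution, and an integer $h\geq 0$ which measures the failure of $\delta$-constancy. We prove in Theorem \ref{theo:index} that a deformation of a generic curve which does not lift to $\tX$ satisfies
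$$-K_{\tX}\cdot Y\geq 1+(n-3)h .$$
The idea is that a family lying in the closure of another one has smaller dimension. Comparisons of dimensions finish the proof in \cite{Pe}, and they underlie the use of Deligne's formula to find non-smoothable curves \cite{Gr}. Our families have infinite dimension, so we compare two modules of normal vector fields instead. The fields are produced by derivations of $\CC$. For $h=0$ we obtain another proof of the known lifting of wedges at terminal divisors.

For the converse statements we construct deformations. In dimension three we join many branches by a compact curve inside a divisor contracted by the minimal model program. The resulting comb may be obstructed, but a dimension count shows that one of its nodes can be smoothed. The use of combs goes back to Koll\'ar, Miyaoka and Mori (see \cite{Ko}) and to \cite{GHS}. For surfaces, the closest earlier work is that of Nagy and N\'emethi \cite{NN}, who characterize dominant Abel maps by a minimality condition on the quadratic function that appears in (\ref{eq:polytope}).

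%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $X$ be a normal complex quasi-projective variety of dimension $n\geq 2$. A \emph{model} is a normal variety with a projective birational morphism to $X$. We identify prime exceptional divisors of different models when they define the same valuation. A \emph{type} is a finite formal sum $E_1+\dots+E_r$ of such divisors.

Fix a type and a smooth model $\pi:\tX\to X$ on which all the $E_i$ appear. Choose a countable algebraically closed field $k\subset\CC$ over which these data are defined, and denote the $k$-varieties by $X_k$ and $\tX_k$. We enlarge $k$ when finitely many further objects are needed. Let $\calO_{E_i}\subset k(X_k)$ be the valuation ring of $E_i$. Choose $x_{i1},\dots,x_{in}\in\calO_{E_i}$ such that $x_{i1}$ is a uniformizer and the others give a transcendence basis of the residue field.

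\begin{defn}
For each $i$ let $\tg_i:\Spec\CC[[t]]\to\tX$ be an arc whose center lies over the generic point of $(E_i)_k$. Assume that all the coefficients of all the series $x_{ij}\circ\tg_i$, other than the vanishing constant terms for $j=1$, are algebraically independent over $k$. Then the collection $\gamma$ of the arcs $\gamma_i=\pi\circ\tg_i$ is a \emph{generic curve of type} $E_1+\dots+E_r$.
\end{defn}

Equivalently, $(\tg_1,\dots,\tg_r)$ lies over the generic point of the product of the $k$-schemes of arcs centered on the $E_i$. So the notion does not depend on the coordinates or on $\tX$. The arcs $\tg_i$ are smooth and transverse to $E_i$. They have distinct centers, meet no other divisor defined over $k$, and dominate $X_k$.

\begin{defn}
A \emph{deformation} of $\gamma$ consists of:
\begin{itemize}
\item a complete normal local $\CC$-algebra $A$ of dimension $2$ with residue field $\CC$;
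\item a non-zero element $s$ of its maximal ideal such that $B=A/sA$ is reduced, and an identification of the normalization $\bar B$ with $\prod_{i\in I}\CC[[t]]$, where $I\subseteq\{1,\dots,r\}$;
\item a $\CC$-morphism $\alpha:S=\Spec A\to X$ which induces the arcs $\gamma_i$, $i\in I$.
\end{itemize}
It is \emph{trivial} if $\alpha$ lifts to $\tX$. The type is \emph{rigid} if every deformation of $\gamma$ is trivial.
\end{defn}

Wedges are the case $A=\CC[[t,s]]$. Any flat one-parameter family of curves in $X$, whose special member is the reduced curve parametrized by $\gamma$, gives finitely many deformations: normalize the total space and complete it. The subset $I$ allows for the separation of branches in the normalization. By definition, a partial sum of a rigid type is rigid.

\begin{lem}\label{lem:choices}
Rigidity does not depend on $\tX$, $k$ or $\gamma$, and it can be tested with convergent arcs. A trivial deformation lifts to every model, defined over $k$, on which the $E_i$ appear.
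\end{lem}
\begin{proof}
The centers of the $\tg_i$ are distinct, and the local ring of $\tX_k$ under the $i$-th center is $\calO_{E_i}$. Hence $\alpha$ lifts if and only if $I$ has one element $i$ and $\alpha^*\calO_{E_i}\subseteq A$. This condition does not refer to a model.

Two generic curves correspond to two $k$-embeddings of one countable field in $\CC$. They are conjugate by an automorphism of $\CC$ over $k$, which transports deformations and liftings. A curve which is generic over a larger field is generic over $k$. Finally, algebraically independent coefficients can be chosen successively as small as we please.
\end{proof}

A \emph{minimal model} is a model $X'$ with terminal singularities such that $K_{X'}$ is nef over $X$. Minimal models exist \cite{BCHM}, and any two are isomorphic in codimension one. Their exceptional divisors are the \emph{terminal divisors}. We write $a(E,X')$ for the discrepancy of $E$ over $X'$. It is zero if $E$ is terminal and positive otherwise.

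We will use the following facts on threefolds; see \cite{KM}.

\begin{theo}\label{theo:mmp}
Let $n=3$. From any smooth model one reaches a minimal model by finitely many flips and divisorial contractions of $K$-negative extremal rays over $X$, through $\QQ$-factorial terminal models. Terminal threefolds have isolated singularities, which are hypersurface singularities when the canonical divisor is Cartier. If $X$ is canonical, its minimal models are crepant.
\end{theo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Invariants of a Deformation.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{num}\textbf{ Resolution of indeterminacy.}
Fix a deformation of a generic curve, and let $S^\circ$ be the complement of the closed point of $S$. Choose a resolution $\tS\to S$ on which $\alpha$ lifts to a morphism $\ta:\tS\to\tX$. Write
$$\dv(s)=\tC+Z,$$
where $Z$ is exceptional and $\tC$ is the strict transform of $\Spec B$. We may assume that $\tC=\Spec\bar B$. Put
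$$Y:=\ta_*Z,\qquad h:=\dim_\CC\bar B/B .$$
The effective $1$-cycle $Y$ is contracted by $\pi$. For an analytic family of curves, $h$ is the drop of the total $\delta$-invariant from the special member to a nearby one.

Let $D$ be a divisor on $\tS$ which contains no component of $\tC$. Denote by $\deg D$ the degree over $\CC((s))$ of its restriction to $\{s\neq 0\}$. Exceptional curves have intersection zero with $\dv(s)$, so
\begin{equation}\label{eq:deg}
\deg D=D\cdot(\tC+Z).
\end{equation}
\end{num}

\begin{num}\textbf{ A formula for $h$.}
We need the standard identity
\begin{equation}\label{eq:h}
2h=K_{\tS}\cdot Z+\tC\cdot Z .
\end{equation}
Multiplication by $s$ on the finite dimensional space $H^1(\calO_{\tS})$ has kernel $H^0(\calO_{\tC+Z})/B$ and cokernel $H^1(\calO_{\tC+Z})$. These have the same dimension. The sequence
$$0\to\calO_Z(-\tC)\to\calO_{\tC+Z}\to\calO_{\tC}\to 0$$
then gives $h=-\chi(\calO_Z(-\tC))=\tC\cdot Z+(Z^2+K_{\tS}\cdot Z)/2$. Since $Z^2=-\tC\cdot Z$, this is (\ref{eq:h}).
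\end{num}

\begin{num}\textbf{ The canonical degree of $Y$.}
Assume that $\tX$ dominates a minimal model by $\mu:\tX\to X'$. Then
\begin{equation}\label{eq:disc}
-K_{\tX}\cdot Y\leq\sum_{i\in I}a(E_i,X').
\end{equation}
Indeed, write $K_{\tX}=\mu^*K_{X'}+\Delta$ with $\Delta$ effective and $\mu$-exceptional. We have $\mu^*K_{X'}\cdot Y\geq 0$ by nefness. The $\QQ$-divisor $\ta^*\Delta$ is effective and contains no component of $\tC$. By (\ref{eq:deg}),
$$0\leq\deg\ta^*\Delta=\sum_{i\in I}a(E_i,X')+\Delta\cdot Y .$$
\end{num}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Nash Correspondence for Threefolds.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Parts I and II are valid in every dimension and prove Theorem \ref{theo:high}. Part III completes the proof of Theorem \ref{theo:three}.

\subsection*{Part I}
We prove the inequality announced in the introduction.

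\begin{theo}\label{theo:index}
Every non-trivial deformation of a generic curve satisfies
$$-K_{\tX}\cdot Y-(n-3)h\geq 1 .$$
\end{theo}

\begin{num}
Put $P=\CC[[s]]\subset A$ and let $F$ be the fraction field of $A$. Call a derivation $\theta$ of $F$ \emph{bounded} if $c\,\theta(A)\subseteq A$ for some non-zero $c\in A$. A derivation of $A$ is continuous for the topology of the maximal ideal. Hence the bounded derivations which vanish on $P$ form a one-dimensional $F$-vector space.

Let $\mathfrak p$ be a prime of height one of $A$. The ring $A_{\mathfrak p}$ is regular. The form $ds$ does not vanish at $\mathfrak p$, because $s$ is either a uniformizer at $\mathfrak p$ or non-constant on $\Spec A/\mathfrak p$. Therefore, for a general linear combination $x$ of generators of the maximal ideal, $A$ is finite over $P[[x]]$ and \'etale at $\mathfrak p$. This has two consequences.

First, the bounded $P$-derivations define a line bundle $\calT$ on $S^\circ$, generated at $\mathfrak p$ by $\partial_x$. Second, every $k$-derivation $\delta$ of $P$ extends to a bounded derivation which preserves $A_{\mathfrak p}$: extend it coefficientwise to $P[[x]]$, and then uniquely to $F$.

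Let $R$ be the divisor of zeros of the differential $\calT\to\ta^*T_{\tX}$ on $S^\circ$. It is effective, and it contains no branch of $\{s=0\}$ because the $\tg_i$ are not constant. Define
$$\calN:=\ta^*T_{\tX}/\calT(R),\qquad \Lambda:=H^0(S^\circ,\calN).$$
The sheaf $\calN$ is locally free of rank $n-1$, and $\Lambda$ is a finite reflexive $A$-module. The normal module of the special curve in $\tX$ is
$$N:=\bigoplus_{i\in I}\ \tg_i^*T_{\tX}\big/\CC[[t]]\,\tg_i' .$$
It is free of rank $n-1$ over $\bar B$. A section of $\calN$ which vanishes at the generic points of $\{s=0\}$ is divisible by $s$. So restriction gives an inclusion $\Lambda/s\Lambda\subseteq N[t^{-1}]$.
\end{num}

\begin{num}\label{sec:der}
Let $\delta$ be a $k$-derivation of $P$, and let $\theta$ be a bounded extension which preserves $A_{\mathfrak p}$. The composition $\theta\circ\ta^*$ is a derivation from $\calO_{\tX_k}$ to $A_{\mathfrak p}$, that is, a section of $\ta^*T_{\tX}$ at $\mathfrak p$. Two bounded extensions differ by a rational section of $\calT$. So the class of this section in $\calN$ is independent of $\theta$. As $\mathfrak p$ varies we get an element
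$$v_\delta\in\Lambda,$$
which depends $P$-linearly on $\delta$. We regard each $\delta\in\Der_k(\CC,P)$ as a derivation of $P$ which acts on the coefficients and kills $s$.

\begin{lem}\label{lem:onto}
The classes modulo $s$ of the elements $v_\delta$, with $\delta\in\Der_k(\CC,\CC)$, form the subspace $N$. In particular $N\subseteq\Lambda/s\Lambda$.
\end{lem}
\begin{proof}
Let $\mathfrak p$ be the prime of the $i$-th branch, and take the extension $\theta$ constructed above. Since $\theta(s)=0$, it induces a derivation of the residue field $\CC((t))$. This derivation extends $\delta$, and it is bounded on $\CC[[t]]$, which is finite over $\CC[[x]]$. Hence it differs from the coefficientwise action of $\delta$ on $\CC((t))$ by a multiple of $d/dt$. So the restriction of $v_\delta$ to this branch is the class of
$$\sum_{j=1}^n\delta(x_{ij}\circ\tg_i)\,\frac{\partial}{\partial x_{ij}},$$
where $\delta$ acts on the coefficients. This class lies in $N$.

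A $k$-derivation of $\CC$ can take arbitrary values on an algebraically independent set. Thus we obtain, independently on all the branches, every vector field along $\tg_i$ whose first component vanishes at $t=0$. The first component of $\tg_i'$ is a unit, so these fields represent all of $N$.
\end{proof}
\end{num}

\begin{num}
Let $\ell$ be the codimension of $N$ in $\Lambda/s\Lambda$. We claim that
\begin{equation}\label{eq:index}
\ell+\deg R=-K_{\tX}\cdot Y-(n-3)h .
\end{equation}

Lift a $\bar B$-basis of $N$ to elements $v_1,\dots,v_{n-1}\in\Lambda$. Let $\Lambda_0$ be the free $A$-module which they span, and let $G$ be the divisor of $v_1\wedge\dots\wedge v_{n-1}$ on $S^\circ$. It contains no branch of $\{s=0\}$, so $\Lambda/\Lambda_0$ is finite over $P$. This quotient has no $s$-torsion, because $\Lambda_0/s\Lambda_0=B^{n-1}$ injects in $\Lambda/s\Lambda$. Hence it is free over $P$, of rank $\deg G$. From the inclusions
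$$\Lambda_0/s\Lambda_0=B^{n-1}\subseteq\bar B^{n-1}=N\subseteq\Lambda/s\Lambda$$
we get
\begin{equation}\label{eq:G}
\deg G=(n-1)h+\ell .
\end{equation}

Now consider the rational section
$$\sigma=\big(v_1\wedge\dots\wedge v_{n-1}\wedge\partial_x\ta\big)\otimes(ds\wedge dx)$$
of $\ta^*\omega_{\tX}^{-1}\otimes\omega_{\tS}$. It does not depend on $x$, and its divisor on $S^\circ$ is $G+R$. We have
$$\dv(\sigma)\cdot Z=-K_{\tX}\cdot Y+K_{\tS}\cdot Z .$$
Dividing by $s$ and taking the residue identifies $\omega_{\tS}|_{\tC}$ with $\omega_{\tC}(Z|_{\tC})$. Under this identification $\sigma$ restricts to $(v_1\wedge\dots\wedge v_{n-1}\wedge\tg')\otimes dt$, which generates $\tg^*\omega_{\tX}^{-1}\otimes\omega_{\tC}$. Therefore $\dv(\sigma)\cdot\tC=Z\cdot\tC$. By (\ref{eq:deg}) and (\ref{eq:h}),
$$\deg G+\deg R=-K_{\tX}\cdot Y+2h .$$
Together with (\ref{eq:G}) this proves (\ref{eq:index}).
\end{num}

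\begin{num}
To finish the proof of Theorem \ref{theo:index}, we assume $\ell=0$ and $R=0$, and we show that $\alpha$ lifts.

By Lemma \ref{lem:onto}, the $P$-linear map
$$\Der_k(\CC,P)=\Der_k(\CC,\CC)[[s]]\longrightarrow\Lambda,\qquad\delta\longmapsto v_\delta,$$
is surjective modulo $s$. Its source is $s$-adically complete and its target is separated, so it is surjective. Choose $\delta$ with $v_\delta=v_{\partial_s}$, where $\partial_s=d/ds$. Then $\xi=\partial_s-\delta$ satisfies $\xi(s)=1$ and $v_\xi=0$.

After subtracting a rational section of $\calT$ from a bounded extension of $\xi$, we obtain a bounded extension $\theta$ which kills $\alpha^*k(X_k)$. At a prime $\mathfrak p$ of height one write $\theta=\theta_{\mathfrak p}-c\,\partial_x$, where $\theta_{\mathfrak p}$ preserves $A_{\mathfrak p}$ and $c\in F$. The field $c\,\partial_x\ta=\theta_{\mathfrak p}\circ\ta^*$ is regular at $\mathfrak p$. Since $R=0$, we get $c\in A_{\mathfrak p}$. So $\theta$ preserves every $A_{\mathfrak p}$, and by normality it preserves $A$.

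We now use Zariski's lemma on derivations \cite{Za}. Since $\theta(s)=1$, the series
$$\rho=\sum_{j\geq 0}\frac{(-s)^j}{j!}\,\theta^j$$
defines a $k$-algebra endomorphism of $A$. It kills $s$, it is the identity modulo $s$, and it is a projection onto $\ker\theta$. Hence it identifies $B$ with $\ker\theta$. In particular $B$ is a domain. An element of the fraction field of $\ker\theta$ which is integral over $\ker\theta$ lies in $A$ and is killed by $\theta$. So $B$ is normal. Thus $I=\{i\}$ and $B=\CC[[t]]$.

The functions on $X_k$ pull back into $\ker\theta$. Therefore $S\to X_k$ is the composition of the $k$-morphism $S\to\Spec B$ given by $\rho$ with the arc $\gamma_i$. It lifts to $\tX_k$ because $\gamma_i$ does. Since $\tX=\tX_k\times_{X_k}X$, the morphism $\alpha$ lifts to $\tX$. This proves Theorem \ref{theo:index}.
\end{num}

\begin{num}
Combining Theorem \ref{theo:index} with (\ref{eq:disc}), we find that every non-trivial deformation satisfies
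\begin{equation}\label{eq:main}
\sum_{i\in I}a(E_i,X')\geq 1+(n-3)h
\end{equation}
for any minimal model $X'$. If all the $E_i$ are terminal, the left hand side is zero. This is impossible for $n\geq 3$, which proves Theorem \ref{theo:high} (1). It is also impossible for $n=2$ and $h=0$, which is the wedge lifting property behind Nash's conjecture for surfaces.
\end{num}

\subsection*{Part II}
We now construct deformations of a single branch. The next statement is essentially contained in the dimension estimate of Mourtada and Reguera \cite{MR}. We give a direct proof.

\begin{prop}\label{prop:lci}
Let $X'$ be a model which is a local complete intersection at the generic point of the center of $E$. If $a(E,X')>0$, then the type $E$ is not rigid.
\end{prop}
\begin{proof}
We may assume that $\tX$ dominates $X'$. View the generic arc $\gamma$ in $X'$. Near its center, $X'$ is the zero scheme of a map $f:\CC^{n+c}\to\CC^c$. Consider
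$$df_\gamma:\CC[[t]]^{n+c}\longrightarrow\CC[[t]]^c .$$
Its kernel $T$ is a direct summand of rank $n$. Its cokernel has finite dimension $e$, the order of the Jacobian ideal along $\gamma$.

The image of $\Omega^n_{X'}$ in $\omega_{X'}$ is the Jacobian ideal times $\omega_{X'}$. So the dual of $\det T$ is $t^e\gamma^*\omega_{X'}=t^{e+a}\tg^*\omega_{\tX}$, where $a=a(E,X')$. It follows that the image $T'$ of $\tg^*T_{\tX}$ has codimension $e+a$ in $T$. Choose vector space decompositions
$$T=T'\oplus V,\qquad \CC[[t]]^{n+c}=T\oplus M,\qquad \CC[[t]]^c=df_\gamma(M)\oplus Q .$$
Solving degree by degree, we find a formal power series $\psi$ on $V$, with coefficients in $M$ and of order at least $2$, such that $f(\gamma+v+\psi(v))$ has all its coefficients in $Q$. The vanishing of this series amounts to $e$ formal equations on $V$, and $\dim V=e+a>e$. So it vanishes on a formal curve $v(s)=s^jv_j+\cdots$ with $j\geq 1$ and $v_j\neq 0$. We get a wedge in $X'$,
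$$\alpha=\gamma+v(s)+\psi(v(s))\equiv\gamma+s^jv_j\pmod{s^{j+1}}.$$
Suppose that it lifts to $\tX$. The lifting agrees with $\tg$ modulo $s^j$, as one checks after inverting $t$. Its term of order $j$ is then a section of $\tg^*T_{\tX}$ with image $v_j$. This contradicts $V\cap T'=0$.
\end{proof}

\begin{num}\label{sec:essential}
A non-terminal divisor has positive discrepancy over every minimal model. So Proposition \ref{prop:lci} proves Theorem \ref{theo:high} (2). The assertion on canonical Gorenstein threefolds follows from Theorem \ref{theo:mmp}.

Taking $X'$ smooth, we also see that a divisor which occurs in a rigid type appears on every smooth model. In particular there are finitely many such divisors.
\end{num}

\subsection*{Part III}
It remains to construct deformations which involve many branches at once.

\begin{num}\label{sec:glue}
We first close up the branches, so that the deformation problem has finite dimension. Let $W$ be a smooth open subset of a model on which the $E_i$ appear. Let $D\subset W$ be a reduced compact curve contracted to a point $O\in X$. Suppose that a convergent generic curve lifts to smooth germs $C_1,\dots,C_r\subset W$, centered at smooth points $p_i$ of $D$ and not tangent to $D$.

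Around the $p_i$ choose disjoint charts $\{|x|<2,\ |y|<2\}\subset\CC\times\CC^{n-1}$ in which $C_i=\{y=0\}$ and $D\subseteq\{x=0\}$. For each $i$, remove from $W$ the compact set $\{|x|=1,\ |y|\leq 1\}$ and glue $\PP^1\times\{|y|<1\}$ along $\{|x|<1,\ |y|<1\}$. The result $W'$ is a Hausdorff complex manifold which agrees with $W$ near $D$. Each $C_i$ is now a germ of the curve $\bar C_i=\PP^1\times\{0\}$. This curve has trivial normal bundle, and its small deformations are the curves $\PP^1\times\{y\}$.

Let $\Gamma\subset W'$ be a compact local complete intersection curve supported in $D\cup\bigcup\bar C_i$, which contains each $\bar C_i$ with multiplicity one. Its Douady space satisfies the usual estimate
\begin{equation}\label{eq:douady}
\dim_{[\Gamma]}\mathrm{Dou}(W')\geq h^0(N_\Gamma)-h^1(N_\Gamma).
\end{equation}
See \cite[Section I.2]{Ko}; the proof is infinitesimal and applies to complex manifolds.

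A flat deformation $\calS\subset W'\times\DD$ of $\Gamma$ over a disc gives deformations of the generic curve as follows. Take the germ of $\calS$ along $\Gamma\cap D$, and call an irreducible component \emph{main} if it contains some $C_i$. The normalization of the main components maps to $X\times\DD$ with compact fibre over $(O,0)$. The Stein factorization is a finite union of normal surface germs. On them the branches of $\{s=0\}$ are the $C_i$, each with multiplicity one. So their completions are deformations in the sense of Section \ref{sec:pre}. If all of them lift to $W$, the special fibres of the main components consist of the $C_i$ alone. By Lemma \ref{lem:choices} we conclude:
\begin{equation}\label{eq:crit}
\text{if a main component contains a component of $D\times\{0\}$, the type is not rigid.}
\end{equation}
\end{num}

\begin{prop}\label{prop:comb}
Let $n=3$. Let $X_1\to X_2$ be a morphism of models whose exceptional locus is a prime divisor $E$, contracted to a point. Assume that $X_1$ is terminal and that $-K_{X_1}$ is ample on $E$. Then $mE$ is not rigid for some $m$.
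\end{prop}
\begin{proof}
Let $\nu:\bar E\to E$ be the normalization and put $q=h^1(\calO_{\bar E})$. Choose a very ample divisor $H$ on $\bar E$ such that
$$-\nu^*K_{X_1}\cdot H>q,$$
and set $m=\dim|H|$. Let $W$ be the smooth locus of $X_1$.

A general member of $|H|$ is smooth and irreducible, and it avoids any given finite set. Moreover $\nu$ embeds it in $W$. Indeed, $\nu$ is finite and birational, so outside a finite set the subschemes of length two which it fails to embed form a family of dimension at most one. Each of them imposes two conditions on $|H|$.

Take a convergent generic curve of type $mE$. Its $m$ centers are independent generic points of $E$. They lie on a unique member $D\in|H|$, which is generic over $k$. We identify $D$ with its image in $W$. The branches are transverse to $E$, so paragraph \ref{sec:glue} applies. For the nodal curve $\Gamma=D\cup\bar C_1\cup\dots\cup\bar C_m$, Riemann--Roch on the threefold $W'$ and (\ref{eq:douady}) give
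\begin{equation}\label{eq:lower}
\dim_{[\Gamma]}\mathrm{Dou}(W')\geq-K_{W'}\cdot\Gamma=-K_{X_1}\cdot D+2m>q+2m .
\end{equation}

We now bound the dimension of the locus where all the $m$ nodes persist. A curve in this locus is the union of a smooth compact curve $D'$ close to $D$ and of $m$ curves $\PP^1\times\{y_i\}$ which meet $D'$. The image of $D'$ in $X_2$ lies in a Stein neighbourhood of a point, so $D'\subset E$. The curve $D'$ is not contained in the non-normal locus of $E$, and so it lifts uniquely to $\bar E$. These liftings tend to $D$ when $D'$ does, because $D$ is the only effective cycle on $\bar E$ with direct image $D$. Hence the curves $D'$ depend on at most
$$h^0(\calO_D(H))\leq\dim|H|+q=m+q$$
parameters. Once $D'$ is fixed, each $y_i$ depends on one parameter. So the locus has dimension at most $q+2m$.

By (\ref{eq:lower}) there is a deformation $\calS$ of $\Gamma$ over a disc which smooths some node $p_i$. Then $\calS$ is irreducible near $p_i$, so $D$ and $C_i$ lie on the same component. We conclude by (\ref{eq:crit}).
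\end{proof}

\begin{num}
We finish the proof of Theorem \ref{theo:three}. If $E$ is terminal, every $mE$ is rigid by Theorem \ref{theo:high} (1).

Suppose that $E$ is not terminal. Start with a smooth model on which $E$ appears and apply Theorem \ref{theo:mmp}. Flips do not remove divisors, so $E$ is the exceptional divisor of one of the divisorial contractions $X_1\to X_2$. If its image is a curve, then $X_2$ is smooth at the generic point of that curve, and the type $E$ is not rigid by Proposition \ref{prop:lci}. If its image is a point, some $mE$ is not rigid by Proposition \ref{prop:comb}. This proves the theorem.

Partial sums of rigid types are rigid. With paragraph \ref{sec:essential}, it follows that on a threefold the non-terminal parts of the rigid types form a finite set. In particular, a threefold has finitely many rigid types if and only if its minimal models have no exceptional divisor.
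\end{num}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nash Problem for curves in other dimensions.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{num}\textbf{ Surfaces.}
We prove Theorem \ref{theo:two}. Isolated singularities are algebraizable, so we may take for $X$ an affine surface whose only singular point is $O$. Let $\tX$ be the minimal resolution. By paragraph \ref{sec:essential} we only need to consider types $\sum m_vE_v$. For $Y=\sum y_vE_v$ write $\langle m,Y\rangle=\sum m_vy_v$.

Suppose first that the type has a non-trivial deformation. Let $C\subset\tX$ be the union of the branches indexed by $I$. The morphism $\varphi=(\ta,s)$ from $\tS$ to the regular threefold $\tX\times_X\Spec\hat\calO_{X,O}[[s]]$ is proper. It is a closed immersion over the generic points of $C$, so it is birational onto a divisor $\calS$. The special fibre of $\calS$ is $\varphi_*(\tC+Z)=C+Y$.

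The natural birational identification of dualizing sheaves gives $\omega_{\tS}=(\varphi^*\omega_{\calS})(-D)$. Off the exceptional curve of $\tS$, the divisor $D$ is the conductor. So $D$ contains no component of $\tC$, and $\deg D\geq 0$. By adjunction,
$$D\cdot Z=(K+C+Y)\cdot Y-K_{\tS}\cdot Z .$$
The restrictions of $\varphi^*\omega_{\calS}$ and $\omega_{\tS}$ to $\tC\cong C$ are $\omega_C(Y|_C)$ and $\omega_{\tC}(Z|_{\tC})$. Hence $D\cdot\tC=Y\cdot C-Z\cdot\tC$. Adding the two equalities and using (\ref{eq:deg}) and (\ref{eq:h}), we get
$$2h\leq K\cdot Y+Y^2+2\,C\cdot Y .$$
Theorem \ref{theo:index} for $n=2$ now gives
$$1\leq h-K\cdot Y\leq\langle m,Y\rangle-\frac{K\cdot Y-Y^2}{2}.$$
So (\ref{eq:polytope}) fails.

Conversely, suppose that (\ref{eq:polytope}) fails for an effective cycle $Y$. Put $r=\sum m_v$. Apply paragraph \ref{sec:glue} to $W=\tX$ and the whole exceptional curve, with the divisor $\Gamma=Y+\sum\bar C_i$. We have $\bar C_i^2=0$ and $K_{W'}\cdot\bar C_i=-2$. So the lower bound in (\ref{eq:douady}) is
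$$\frac{\Gamma^2-K_{W'}\cdot\Gamma}{2}=r+\langle m,Y\rangle-\frac{K\cdot Y-Y^2}{2}>r .$$
The divisors near $\Gamma$ which contain $Y$ are obtained by moving the $\bar C_i$, and they form a family of dimension $r$. Hence there is a deformation $\calS$ of $\Gamma$ whose general member does not contain $Y$. The components of $\calS$ which are not main are families of compact curves in $\tX$, so they have the form $E_v\times\DD$. They cannot account for all of $Y$. Thus a main component contains an exceptional curve, and the type is not rigid by (\ref{eq:crit}). This proves Theorem \ref{theo:two}.
\end{num}

\begin{cor}
Let $d$ be the absolute value of the determinant of the intersection matrix. The number of rigid types, including the empty one, is finite and at least $d$. It equals $d$ if and only if the singularity is rational.
\end{cor}
\begin{proof}
Taking $Y=E_v$ in (\ref{eq:polytope}) bounds $m_v$. For an integer vector $m$ and an arbitrary cycle $Y$ put
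$$f_m(Y)=\frac{K\cdot Y-Y^2}{2}-\langle m,Y\rangle,\qquad m*Y=(m_v+Y\cdot E_v)_v .$$
The action $*$ has $d$ orbits, and
$$f_{m*Y}(Y')=f_m(Y+Y')-f_m(Y),\qquad f_m(-Y)=\chi(\calO_Y)+\langle m,Y\rangle\ \text{ for } Y>0 .$$

The function $f_m$ attains its minimum on a finite set. Let $Y_0$ be a minimal element of this set, and put $b=m*Y_0$. Then $f_b\geq 0$, and $f_b(-Y)>0$ for all $Y>0$. The case $Y=E_v$ gives $b_v\geq 0$. So every orbit contains a rigid type $b$.

By Artin's criterion, the singularity is rational if and only if $\chi(\calO_Y)>0$ for all $Y>0$. If it is not rational, the type $b$ found in the orbit of $0$ is different from $0$. This orbit then contains two rigid types.

If it is rational, let $m$ and $m*Y$ be rigid. Write $Y=Y_+-Y_-$, with $Y_\pm$ effective and without common components. Then
$$f_m(Y)=f_m(Y_+)+f_m(-Y_-)+Y_+\cdot Y_-\geq 0,$$
with strict inequality if $Y_-\neq 0$. By symmetry $-f_m(Y)=f_{m*Y}(-Y)\geq 0$, with strict inequality if $Y_+\neq 0$. Hence $Y=0$.
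\end{proof}

For a quotient singularity $\CC^2/G$, with $G$ free of reflections, the number of rigid types is therefore the order of the abelianization of $G$. On $\mathbf{E}_8$ only the empty type is rigid. So each of the eight families of arcs studied in \cite{Pe} admits non-trivial deformations once $\delta$-constancy is dropped.

\begin{num}\label{sec:four}\textbf{ Dimension at least four.}
Here genus makes it harder to deform, and more types are rigid.

\begin{prop}
Let $n\geq 4$ and let $X'$ be a minimal model. Every sum of divisors $E_i$ with $a(E_i,X')<1$ is a rigid type.
\end{prop}
\begin{proof}
A reduced curve germ with $|I|$ branches has $\delta$-invariant at least $|I|-1$. So the right hand side of (\ref{eq:main}) is at least $|I|$, while the left hand side is smaller than $|I|$.
\end{proof}

For example, let $X$ be the quotient of $\CC^4$ by the scalar action of the cube roots of unity. It has terminal singularities, so it has no terminal divisors. The exceptional divisor $E$ of the blow-up of the singular point has discrepancy $1/3$. Hence $mE$ is rigid for every $m$, although $E$ is not terminal.
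\end{num}

\end{document}
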